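\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Capacity and Minimum Power of Gaussian Relay Networks Are Uncomputable to Within a Polynomial Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a Gaussian relay network with $N$ nodes can be estimated efficiently to within a factor $O(N)$, and for diamond networks to within a polylogarithmic factor. We show that for general networks a polynomial factor is unavoidable. There is an absolute constant $c>0$ such that no algorithm, whatever its running time, approximates the capacity to within a factor $N^c$. This holds for five-hop layered networks with one source, one destination and one antenna per node. Consequently every computable converse and every computable achievable rate misses the capacity of some networks by a polynomial factor.

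We prove the same for the least total power that supports a given rate. The best error that an algorithm can guarantee for this problem is therefore of order $\log N$ decibels, and the convex program based on the cut-set bound attains that order. The results need no complexity assumption. The constant $c$ that we obtain is very small.
\end{abstract}

\section{Introduction}
The capacity of a Gaussian relay network is unknown, so network design relies on estimates of it. Avestimehr, Diggavi and Tse~\cite{ADT} showed that the cut-set bound of an $N$-node network is within $O(N)$ bits of capacity, and that the ratio of the two is $O(N^2)$. Parvaresh and Etkin~\cite{PE} proved that the cut values for independent inputs are submodular. This gave polynomial-time algorithms both for the minimum cut and for the power allocation that optimizes it.

These guarantees deteriorate as the network grows, and one would like estimates that remain accurate for large $N$. Niesen and Diggavi~\cite{ND} found such estimates for diamond networks: a constant factor in the symmetric case and a factor $O(\log^4N)$ in general. They asked whether size-independent approximations exist for all networks. On the additive side the answer is known to be negative. The cut-set bound can be loose by $\Omega(N)$ bits~\cite{CO,WO}. Recently Wydaeghe~\cite{Wy} proved that the exact capacity is uncomputable and that no algorithm has additive error $o(N)$. These statements do not exclude an algorithm that always finds the capacity to within a constant or polylogarithmic factor.

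In this work we exclude it. We show that no algorithm approximates the capacity to within a factor $N^c$, where $c>0$ is an absolute constant (Theorem~\ref{thm:main}). We show the same for the minimum total power that supports a given rate (Theorem~\ref{thm:power}). The algorithms of~\cite{PE} approximate both quantities to within a factor $O(N)$. Thus the best possible factor is $N^{\Theta(1)}$ for both problems, whether one allows polynomial time or unlimited time. We do not determine the exponent. Our networks use exponentially large gains next to the source and the destination, and we leave the case of bounded gains open.

The closest earlier work is~\cite{Wy}. From it we take a form of the theorem $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP}, stated as Proposition~\ref{prop:games} below. We also follow its route from nonlocal games to orthogonal signal subspaces, then to interference channels, then to relay networks. The converses in~\cite{Wy} detect a small loss from the ideal rate. Here we must exclude codes that achieve only a fraction $N^{-c}$ of it, and each step needs a different argument.

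The first step amplifies the gap. Plain repetition of the game would give an exponent that depends on the instance. We use instead the expander-walk graph product of Alon, Feige, Wigderson and Zuckerman~\cite{AFWZ}, applied to a conflict graph as in~\cite{FGLSS}, and prove that it is sound against arbitrary covariance matrices. The rounding in this proof uses a device of Connes~\cite{Connes}, which Vidick~\cite{Vidick} applied to nonlocal games.

The second step shows that a large population of weak interferers is essentially as harmful as Gaussian noise, for all codebooks and all block lengths. Its proof uses the innovations process~\cite{FKK} and an averaging argument in the spirit of Maurey~\cite{Pisier}.

The third step turns an interference channel into a network with one source and one destination. We weave many copies of the channel through many diamond networks that depend on coherent combining, a regime studied in~\cite{ND}. The converse uses reverse hypercontractivity, which Liu and \"Ozg\"ur~\cite{LO} applied to the relay channel.

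Section~\ref{sec:notation} fixes notation. Section~\ref{sec:gap} contains the first step, and Section~\ref{sec:models} contains the other two. Section~\ref{sec:power} treats power optimization, and Section~\ref{sec:alg} records what efficient algorithms achieve.

\section{Notation}\label{sec:notation}
In a network with $N$ nodes, node $j$ receives $Y_j=\sum_i h_{ij}X_i+Z_j$. The gains are rational, and the noises are independent standard real Gaussians. Relays are full duplex and strictly causal. We write $C(\bp)$ for the source--destination capacity when node $i$ has expected average power at most $p_i$, and $C$ for the capacity with unit powers. Logarithms are natural, and $[m]=\{1,\dots,m\}$. An estimate $\hat y$ is \emph{within a factor $f$} of $y$ if $y/f\le\hat y\le fy$. For an index $v$ ranging over a finite set, $\E_v$ is the uniform average. All constants in $O(\cdot)$ are absolute.

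Matrices are real, and projections are orthogonal. For $n\times n$ matrices let $\tau=\mathrm{tr}/n$, $\|a\|_1=\tau(|a|)$ and $\|a\|_2^2=\tau(a^Ta)$. The unnormalized Frobenius norm is $\|\cdot\|_F$. We write $\one[a>s]$ for a spectral projection and $[a,b]=ab-ba$. For $a,b\succeq0$ and a projection $P$ we use
\begin{gather}
\|Pa\|_1^2\le\tau(Pa)\,\tau(a),\label{eq:cs}\\
\|\sqrt a-\sqrt b\|_2^2\le\|a-b\|_1\le\|\sqrt a-\sqrt b\|_2\|\sqrt a+\sqrt b\|_2,\label{eq:ps}\\
\int_0^\infty\|\one[a>s]-\one[b>s]\|_2^2\,ds\le\|\sqrt a-\sqrt b\|_2\|\sqrt a+\sqrt b\|_2.\label{eq:connes}
\end{gather}
The left side of \eqref{eq:ps} is the Powers--St{\o}rmer inequality~\cite{PS}. The others follow from Cauchy--Schwarz; for \eqref{eq:connes}, expand in eigenbases of $a$ and $b$~\cite{Connes}. Finally, for $K,J\succeq0$ put
\[
\Phi(K,J)=\tfrac1n\log\det(I+KJ).
\]
This function is increasing and concave in each argument. Since $\det(I+K(I+J))\le\det(I+K)\det(I+J)$,
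\begin{equation}\label{eq:sub}
\Phi(K,J)\le\tau\log(I+K)+\tau\log(I+J).
\end{equation}

\section{A polynomial gap for covariance matrices}\label{sec:gap}
A \emph{test} consists of a question for each of two players and a set of rejected answer pairs in $[4]^2$. We regard the question sets of the two players as disjoint. A \emph{strategy} assigns to each question $\xi$ projections $E_{\xi,1},\dots,E_{\xi,4}$ that sum to $I$, all in one finite dimension. It answers $(b,b')$ to the questions $(\xi,\xi')$ with probability $\tau(E_{\xi,b}E_{\xi',b'})=\|E_{\xi,b}E_{\xi',b'}\|_2^2$.

\begin{prop}[{\cite[Lemma 6]{Wy}, based on \cite{MIP}}]\label{prop:games}
From a Turing machine one can compute a nonempty list of equally likely tests with the following properties. If the machine halts, some strategy is never rejected. If it does not halt, every strategy is rejected with probability at least $10^{-4}$.
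\end{prop}

Fix a machine and its list. Two pairs $(\xi,b)$ and $(\xi',b')$ \emph{conflict} if $\xi=\xi'$ and $b\ne b'$, or if some test on these two questions rejects these answers. Let $\cX$ be the set of occurrences of questions in the list, two per test, and let $\xi(x)$ be the question at $x\in\cX$. By repeating the list we make $|\cX|$ a perfect square. A fixed power of the Margulis graph~\cite[Section 8]{HLW} then gives an undirected $d$-regular multigraph on $\cX$, with $d$ absolute, whose nontrivial normalized eigenvalues lie in $[-\frac12,\frac12]$.

Let $D$ and $t$ be positive integers. A \emph{labeling} is a family of maps $\ell_\xi:[D]\to[4]$, one per question. Each labeling defines a graph on the set $V$ of pairs $v=(u,a)$, where $u=(u_1,\dots,u_t)$ is a walk on $\cX$, counted with multiplicity, and $a\in[D]^t$. We declare $(u,a)\sim(u',a')$ if $u=u'$ and $a\ne a'$, or if for some $i$ the pairs
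\[
\big(\xi(u_i),\ell_{\xi(u_i)}(a_i)\big)\quad\text{and}\quad\big(\xi(u'_i),\ell_{\xi(u'_i)}(a'_i)\big)
\]
conflict. Note that $|V|=|\cX|d^{t-1}D^t$. Put $\delta=(D+4)^{-t}$.

\begin{thm}\label{thm:gap}
There are absolute constants $\gamma\in(0,\frac18)$, $D$ and $t_0$ such that the following hold for all $t\ge t_0$.
\begin{itemize}
\item[(a)] If the machine halts, then for some labeling there are projections $P_v$ with $\tau(P_v)=\delta$ and $P_vP_w=0$ whenever $v\sim w$.
\item[(b)] Suppose that it does not halt. Take any labeling, any $L\ge(2D)^t$ and any matrices $K_v\succeq0$ of a common size. Put $J_v=(I+L\sum_{w\sim v}K_w)^{-1}$. Then
\[
\E_v\Phi(K_v,J_v)\le2^{-\gamma t}\big(\delta+\E_v\tau(K_v)\big).
\]
\end{itemize}
\end{thm}

We need two lemmas. The first says that a bounded matrix function of a walk has almost no dependence on a typical single step, however large $\cX$ is.

\begin{lem}\label{lem:walk}
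Let $0\prec\Psi_u\preceq\Lambda I$ for each walk $u$, and let $\rho=\E_u\Psi_u$ and $\alpha_i(x)=\E[\Psi_u\mid u_i=x]$. Then
\[
\frac1{t-1}\sum_{i<t}\E_x\|\alpha_i(x)-\rho\|_1\le6\left(\frac{\log(\Lambda/\tau(\rho))}{t-1}\right)^{1/4}\tau(\rho).
\]
\end{lem}

\begin{proof}
Scale so that $\tau(\rho)=1$, and let $\rho_i=\E[\Psi_u\mid u_1,\dots,u_i]$. The numbers $e_i=\E\tau(\rho_i\log\rho_i)$ lie in $[0,\log\Lambda]$. The quantum Pinsker inequality~\cite{Watrous}, applied to block diagonal matrices with one block per walk, gives
\[
e_{i+1}-e_i=\E\tau\big(\rho_{i+1}(\log\rho_{i+1}-\log\rho_i)\big)\ge\tfrac12\big(\E\|\rho_{i+1}-\rho_i\|_1\big)^2 .
\]
So the average over $i<t$ of $\E\|\rho_{i+1}-\rho_i\|_1$ is at most $\beta=\sqrt{2\log\Lambda/(t-1)}$. By the Markov property,
\[
\E[\rho_{i+1}-\rho_i\mid u_i,u_{i+1}]=\E[\Psi_u\mid u_i,u_{i+1}]-\alpha_i(u_i),
\]
so the right side also has average norm at most $\beta$. The reversed walk gives the same bound with $\alpha_{i+1}(u_{i+1})$ in place of $\alpha_i(u_i)$. Hence $\E\|\alpha_i(u_i)-\alpha_{i+1}(u_{i+1})\|_1$ has average at most $2\beta$.

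Let $f_i=\sqrt{\alpha_i}$ and $\sigma_i^2=\E_x\|f_i(x)-\E f_i\|_2^2$. By \eqref{eq:ps} and the eigenvalue bound,
\[
\E\|\alpha_i(u_i)-\alpha_{i+1}(u_{i+1})\|_1\ge\E\|f_i(u_i)-f_{i+1}(u_{i+1})\|_2^2\ge\sigma_i^2+\sigma_{i+1}^2-\sigma_i\sigma_{i+1}\ge\tfrac34\sigma_i^2 .
\]
For independent $x,x'$, convexity and \eqref{eq:ps} give $\E_x\|\alpha_i(x)-\rho\|_1\le\E\|\alpha_i(x)-\alpha_i(x')\|_1\le2\sqrt2\,\sigma_i$. The average of the last expression is at most $2\sqrt{16\beta/3}$, which implies the claim.
\end{proof}

The second lemma produces a strategy from two families of matrices that have almost the same sum for every question.

\begin{lem}\label{lem:round}
Let $\rho\succeq0$ with $\tau(\rho)=1$, let $k_{\xi,b},j_{\xi,b}\succeq0$, and put
$\varepsilon_\xi=\|\sum_bk_{\xi,b}-\rho\|_1+\|\sum_bj_{\xi,b}-\rho\|_1$.
Suppose that $\E_x\varepsilon_{\xi(x)}\le\varepsilon$, where $0<\varepsilon\le1$, and that $\tau(j_{\xi,b}k_{\xi',b'})\le\varepsilon^2$ for all conflicting pairs. Then some strategy is rejected with probability $O(\varepsilon^{1/4})$.
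\end{lem}

\begin{proof}
Let $P_{\xi,b}=\one[k_{\xi,b}>\varepsilon]$. Then $\tau((I-P_{\xi,b})k_{\xi,b})\le\varepsilon$, and $\tau(P_{\xi',b'}j_{\xi,b})\le\varepsilon$ for conflicting pairs. Put $e_\xi=\varepsilon+\varepsilon_\xi$. We claim that
\begin{equation}\label{eq:three}
\|[P_{\xi,b},\rho]\|_1,\qquad\Big\|\Big(I-\sum_bP_{\xi,b}\Big)\rho\Big\|_1,\qquad\|P_{\xi',b'}P_{\xi,b}\,\rho\|_1
\end{equation}
are all $O(\sqrt{e_\xi})$, the last for conflicting pairs. This is trivial if $e_\xi>1$. Otherwise, dropping the index $\xi$ from the matrices,
\[
\tau(P_bj_b)\ge\tau\Big(P_b\sum_{b'}j_{b'}\Big)-3\varepsilon\ge\tau\Big(P_b\sum_{b'}k_{b'}\Big)-\varepsilon_\xi-3\varepsilon\ge\tau(k_b)-\varepsilon_\xi-4\varepsilon .
\]
Summing over $b$ gives $\sum_b\tau((I-P_b)j_b)=O(e_\xi)$. By \eqref{eq:cs}, the matrices $(I-P_b)j_b$ and $P_bj_{b'}$ with $b'\ne b$ have trace norm $O(\sqrt{e_\xi})$. Hence $\|P_b\rho-j_b\|_1=O(\sqrt{e_\xi})$. The three bounds follow by taking the transpose, by summing over $b$, and by multiplying by $P_{\xi',b'}$ and using \eqref{eq:cs}, respectively.

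Let $\Pi_s=\one[\rho>s]$, so that $\int_0^\infty\Pi_s\,ds=\rho$. Apply \eqref{eq:connes} and \eqref{eq:ps} to $\rho$ and its conjugate by the reflection $2P_{\xi,b}-I$. This gives $\int\|[P_{\xi,b},\Pi_s]\|_2^2\,ds=O(e_\xi^{1/4})$. For $Y=I-\sum_bP_{\xi,b}$ or $Y=P_{\xi',b'}P_{\xi,b}$ as in \eqref{eq:three}, we have $\int\|Y\Pi_s\|_2^2\,ds=\tau(Y^TY\rho)=O(\sqrt{e_\xi})$. For each test, add these integrands over the boundedly many choices that involve only its two questions. Then average over the tests. The integral of the result is $O(\varepsilon^{1/4})$, while $\int\tau(\Pi_s)\,ds=1$. So for some $\Pi=\Pi_s\ne0$ the averaged integrand is $O(\varepsilon^{1/4})\tau(\Pi)$.

Work on the range of $\Pi$ with its own normalized trace, and let $Q_{\xi,b}=\Pi P_{\xi,b}\Pi$. Call an expression \emph{small} if its squared $2$-norm has mean $O(\varepsilon^{1/4})$ over the tests. We have $Q'Q=\Pi P'P\Pi+\Pi P'[\Pi,P]\Pi$. Therefore $Q_{\xi,b}^2-Q_{\xi,b}$, $I-\sum_bQ_{\xi,b}$ and the products $Q'Q$ for conflicting pairs within the test are small.

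Fix $\xi$ and let $H=\sum_bbQ_b$. Then $(H-bI)Q_b$ is small. Assign each eigenvalue of $H$ to a nearest element of $[4]$, and let $E_b$ be the resulting spectral projections. Then $\|(I-E_b)Q_b\|_2\le2\|(H-bI)Q_b\|_2$. Hence
\[
E_b-Q_b=E_b\Big(I-\sum_{b'}Q_{b'}\Big)+\sum_{b'\ne b}E_b(I-E_{b'})Q_{b'}-(I-E_b)Q_b
\]
is small. So the products $E_{\xi,b}E_{\xi',b'}$ for rejected answers are small, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(a) Take a strategy that is never rejected and tensor it with the identity of size $D+4$. The range of $E_{\xi,b}$ now contains $\lfloor(D+4)\tau(E_{\xi,b})\rfloor$ orthogonal subspaces of relative dimension $1/(D+4)$. These numbers sum over $b$ to at least $D$. Choose $D$ of the subspaces, with projections $F_{\xi,a}$, and let $\ell_\xi(a)$ be the corresponding $b$. The projections $P_{(u,a)}=\bigotimes_iF_{\xi(u_i),a_i}$ have the required properties.

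(b) Let $\eta\le\frac14$ be a small absolute rational constant, fixed at the end. Put $\gamma=\eta^2$ and $D=\lceil6/\gamma\rceil$, so that $2^{-\gamma t}\le D^t\delta\le1$. We take $t_0$ large in terms of $\eta$. In this proof the implied constants do not depend on $\eta$.

Dividing all $K_v$ by $\mu\ge1$ increases $J_v$ and decreases $\Phi(K_v,J_v)$ by a factor of at most $\mu$. So it suffices to derive a contradiction from
\[
\E_v\tau(K_v)\le\delta\qquad\text{and}\qquad\E_v\Phi(K_v,J_v)>2^{-\gamma t}\delta .
\]

\emph{Step 1: summing over the answers.}
Let the matrices have size $n$. The definition of $J_v$ gives $\sum_{w\sim v}\tau(J_vK_w)\le1/L$. Fix $u$. Let $B$ be the matrix with blocks $J_{u,a}^{1/2}K_{u,a'}^{1/2}$, and let $B_0$ be its block diagonal part. Then $B$ has rank at most $n$, and $\|B-B_0\|_F^2\le nD^t/L\le n2^{-t}$. By Mirsky's inequality~\cite{Bhatia}, the Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance. So the singular values of $B_0$ other than the largest $n$ have squares summing to at most $n2^{-t}$.

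Choose projections $Q_a$, of total rank $n$, onto left singular vectors of the diagonal blocks that belong to those largest $n$ values. Define
\[
J'_{u,a}=J_{u,a}^{1/2}Q_aJ_{u,a}^{1/2}\preceq J_{u,a},\qquad K_u=\sum_aK_{u,a},\qquad J'_u=\sum_aJ'_{u,a}.
\]
Then $\tau(J_u')\le1$, since $J_{u,a}\preceq I$. Also $n\Phi(K_u,J'_u)=\sum\log(1+\sigma^2)$, where $\sigma$ runs over the singular values of $\mathrm{diag}(Q_a)B$. The function $\log(1+\sigma^2)$ is $1$-Lipschitz and at most $\sigma^2$. Comparing with $\mathrm{diag}(Q_a)B_0$ by Mirsky's inequality gives
\[
\Phi(K_u,J'_u)\ge\sum_a\Phi(K_{u,a},J_{u,a})-2^{-t}-2^{-t/2}.
\]
Put $\Delta=2^{-2\gamma t-1}$. Add a sufficiently small positive multiple of $I$ to every $K_v$ and $J'_v$. They are now positive definite, $\E_u[\tau(K_u)+\tau(J'_u)]\le3$, and
\begin{equation}\label{eq:inv}
\E_u\Phi(K_u,J'_u)\ge\Delta,\qquad\sum_{w\sim v}\tau(J'_vK_w)\le2/L .
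\end{equation}

\emph{Step 2: choosing a basis and a scale.}
For invertible $M$, the substitution $K\mapsto MKM^T$, $J'\mapsto M^{-T}J'M^{-1}$ preserves \eqref{eq:inv}. For $\Lambda\ge1$ let $\phi(s)=\Lambda\log(1+s/\Lambda)$ and $\psi(s)=s/(1+s/\Lambda)$. Then $s\phi'(s)=\psi(s)$ and $\Lambda\,\partial_\Lambda\phi=\phi-\psi$. Define
\[
g(\Lambda,M)=\E_u\big[\tau\phi(MK_uM^T)+\tau\phi(M^{-T}J'_uM^{-1})\big].
\]
We have $g(\Lambda,I)\le3$, and $g(\Lambda,M)\ge g(1,M)\ge\Delta$ by \eqref{eq:sub}. Minimize $\Lambda^{-\eta}g$ over all $M$ and all $1\le\Lambda\le\Lambda_*=(4/\Delta)^{1/\eta}$. The minimum is attained, since $g\to\infty$ when $M$ or $M^{-1}$ is unbounded. It is not attained at $\Lambda=1$, since the value at $(\Lambda_*,I)$ is at most $3\Delta/4$.

Make the substitution with a minimizing $M$, and fix the minimizing $\Lambda$. Stationarity in $M$ and the one-sided condition in $\Lambda$ give
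\[
\E_u\psi(K_u)=\E_u\psi(J'_u)=:\rho,\qquad g-2\tau(\rho)=\Lambda\,\partial_\Lambda g\le\eta g .
\]
Consequently
\begin{equation}\label{eq:flat}
\tau(\rho)\ge g/4\ge\Delta/4,\qquad\E_u\tau\big[(\phi-\psi)(K_u)+(\phi-\psi)(J'_u)\big]\le4\eta\,\tau(\rho).
\end{equation}
Since $\psi\le\Lambda$ and $\log(\Lambda/\tau(\rho))\le(1+1/\eta)\log(4/\Delta)=O(\eta t)$, Lemma~\ref{lem:walk} gives an index $i$ with
\begin{equation}\label{eq:goodi}
\E_x\big\|\E[\psi(K_u)\mid u_i=x]-\rho\big\|_1+\E_x\big\|\E[\psi(J'_u)\mid u_i=x]-\rho\big\|_1=O(\eta^{1/4})\,\tau(\rho).
\end{equation}

\emph{Step 3: splitting by the $i$th answer.}
Write $K_u=\sum_{b=1}^4K_u^b$, where $K_u^b$ is the sum of the $K_{u,a}$ with $\ell_{\xi(u_i)}(a_i)=b$. We approximate $\psi(K_u)$ by a sum of matrices dominated by the $K_u^b$. Let $\kappa=\eta^{1/3}$ and $\Pi=\one[K_u>\kappa\Lambda]$. Let $N_b$ be the projection onto the kernel of $\Pi(K_u^b)^{1/2}$, and put
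\[
\tilde K_u^b=(K_u^b)^{1/2}N_b(K_u^b)^{1/2}\preceq K_u^b .
\]
Then $\Pi\tilde K_u^b=0$, and $K_u^b-\tilde K_u^b$ has rank at most that of $\Pi$. The matrix
\[
(I-\Pi)K_u-\sum_b\tilde K_u^b=(I-\Pi)\sum_b(K_u^b-\tilde K_u^b)(I-\Pi)
\]
therefore lies between $0$ and $\Lambda I$ and has rank at most four times that of $\Pi$. Comparing eigenvalues gives $\|\psi(K_u)-(I-\Pi)K_u\|_1\le\kappa\,\tau\psi(K_u)+\Lambda\tau(\Pi)$. The function $\log(1+z)-z/(1+z)$ is increasing and is at least $z^2/8$ on $[0,1]$. Thus $\Lambda\tau(\Pi)\le8\kappa^{-2}\tau(\phi-\psi)(K_u)$, and by \eqref{eq:flat},
\begin{equation}\label{eq:split}
\E_u\Big\|\psi(K_u)-\sum_b\tilde K_u^b\Big\|_1\le(\kappa+160\eta/\kappa^2)\,\tau(\rho)=O(\eta^{1/3})\,\tau(\rho).
\end{equation}
Define $\tilde J_u^b$ from the $J'_{u,a}$ in the same way. It obeys the same bound.

\emph{Step 4: rounding.}
Let $k_{x,b}=\E[\tilde K_u^b\mid u_i=x]/\tau(\rho)$ and $j_{x,b}=\E[\tilde J_u^b\mid u_i=x]/\tau(\rho)$. By \eqref{eq:goodi} and \eqref{eq:split}, both $\sum_bk_{x,b}$ and $\sum_bj_{x,b}$ are at mean trace distance $O(\eta^{1/4})$ from $\rho/\tau(\rho)$. If $(\xi(x),b)$ and $(\xi(x'),b')$ conflict, every vertex contributing to $j_{x,b}$ is adjacent to every vertex contributing to $k_{x',b'}$. So \eqref{eq:inv} and \eqref{eq:flat} give
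\[
\tau(j_{x,b}k_{x',b'})\le\frac{2D^t}{L\,\tau(\rho)^2}\le128\cdot2^{(4\gamma-1)t}.
\]
For each question keep the occurrence with the smallest sum of the two trace distances. For $t\ge t_0$, Lemma~\ref{lem:round} applies with $\varepsilon=O(\eta^{1/4})$. It gives a strategy rejected with probability $O(\eta^{1/16})$. For small enough $\eta$ this contradicts Proposition~\ref{prop:games}.
\end{proof}

\section{Wireless network models}\label{sec:models}
From now on $t$ is even, at least $\log_2|\cX|$, and larger than an absolute constant. We put
\[
L=2^t|V|/\delta,\qquad q=L^{48},\qquad\theta=L^{-10}.
\]
Since $|V|\le(2dD)^t$, we have $L=2^{O(t)}$, with a constant that does not depend on the machine.

\subsection{Gaussian interference channel}
For a random vector $A\in\R^n$ of finite second moment, let
\[
K(A)=\E\Cov\big(A\mid A/\sqrt L+Z\big),
\]
where $Z$ is an independent standard Gaussian vector. This matrix will play the role of the covariance of a codebook. The next lemma shows that Gaussian noise of about $L$ times this covariance can be added to the interference almost unnoticed.

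\begin{lem}\label{lem:gauss}
Let $A_1,\dots,A_q\in\R^n$ be independent, with $\E_j\E\|A_j\|^2=np$, and let $K=\E_jK(A_j)$. There is a centered Gaussian vector $W$, independent of the $A_j$ and of a standard Gaussian $Z$, such that
\[
\Cov(W)\succeq LK-I/L,\qquad I\Big(W;\,W+\theta\sum_jA_j+Z/\sqrt L\Big)\le n(1+p)/L .
\]
\end{lem}

\begin{proof}
We may assume that the $A_j$ are centered. First we couple each $A=A_j$ with a Gaussian vector. Let $O_s$ be $sA$ plus an independent Brownian motion, let $\hat A_s=\E[A\mid O_{s'},s'\le s]$, and let $K_s$ be the covariance of $A-\hat A_s$. The innovations process $O_s-\int_0^s\hat A_{s'}\,ds'$ is a standard Brownian motion~\cite{FKK}. Let $B_j$ be $\sqrt L$ times its value at time $1/L$. Then $B_j$ is standard Gaussian. Since $K_s$ decreases in $s$,
\[
M_j:=\E[A_jB_j^T]=\sqrt L\int_0^{1/L}K_s\,ds\succeq K(A_j)/\sqrt L .
\]
Let $M=\E_jM_j$ and $W=L^2MG$, with $G$ standard Gaussian. From $(L^2M-I/\sqrt L)^2\succeq0$ we get $\Cov(W)=L^4M^2\succeq2LK-I/L$.

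Next we approximate $W$ by a sum of a few dependent copies of the $A_j$. Put $\lambda=L^{-4}$ and $m=L^{16}$, so that $q=m^3$ and $\theta m\lambda=L^2$. Partition $[q]$ into $m$ groups $\Gamma_l$ of size $m^2$, and choose $j_l\in\Gamma_l$. Let $B^{(l)}=\lambda G+\sqrt{1-\lambda^2}\,G_l$, with fresh standard Gaussians $G_l$. Using fresh randomness, draw $A^{(l)}$ from the law of $A_{j_l}$ given $B_{j_l}=B^{(l)}$. Each $A^{(l)}$ has the law of $A_{j_l}$, and they are independent given $G$. For $U=\theta\sum_lA^{(l)}$,
\[
\frac{U-W}{\theta}=\sum_l\big(A^{(l)}-\E[A^{(l)}|G]\big)+\sum_l\big(\E[A^{(l)}|G]-\lambda M_{j_l}G\big)+\lambda\sum_l(M_{j_l}-M)G .
\]
The Hermite expansion of $\E[A_j|B_j]$ has no constant term, and its linear term is $M_jB_j$. Conditioning on $G$ multiplies the term of degree $r$ by $\lambda^r$. So the three sums are orthogonal, the $l$th term of the second has mean square at most $\lambda^4\E\|A_{j_l}\|^2$, and $\|M_j\|_F^2\le\E\|A_j\|^2$. Average over uniformly random groups and representatives. Then $j_1,\dots,j_m$ is a sample without replacement, and the average of $\E\|U-W\|^2$ is at most
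\begin{equation}\label{eq:maurey}
\theta^2np\,(m+m^2\lambda^4+m\lambda^2)\le3L^{-4}np .
\end{equation}

Split $Z/\sqrt L$ into independent Gaussian parts: $Z_0$ of variance $1/(2L)$ per coordinate, and $Z_1,\dots,Z_m$ of variance $1/(2mL)$. The observation in the lemma is the sum of $W-U+Z_0$ and the $m$ vectors $\theta A^{(l)}+\theta\sum_{j\in\Gamma_l}A_j+Z_l$. These are outputs of parallel channels with inputs $W-U,A^{(1)},\dots,A^{(m)}$ and independent additive noises. Removing $\theta A_{j_l}$ from the noise of the $l$th channel can only increase its mutual information. So, for every choice of groups and representatives, the information in the lemma is at most
\[
L\,\E\|U-W\|^2+\sum_lI\Big(A_{j_l};\,\theta\sum_{j\in\Gamma_l}A_j+Z_l\Big).
\]
For independent inputs, the individual informations sum to at most the joint information. Hence the second term has average at most
\[
\frac{m}{m^2}\cdot\frac n2\log(1+2m^3L\theta^2p)\le n\theta\sqrt{mLp}=nL^{-3/2}\sqrt p,
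\]
where we used concavity and $\log(1+y)\le\sqrt y$. Together with \eqref{eq:maurey}, this proves the lemma.
\end{proof}

Given a labeling, consider the interference channel with $k=q|V|=2^{O(t)}$ users $(v,j)\in V\times[q]$, inputs $A_{v,j}$ and outputs
\begin{equation}\label{eq:ic}
R_{v,j}=A_{v,j}+\theta\sum_{w\sim v}\sum_{j'=1}^qA_{w,j'}+Z_{v,j}.
\end{equation}

\begin{thm}\label{thm:ic}
If the machine does not halt, then for every labeling, every $n$ and all independent inputs in $\R^n$,
\[
\sum_{v,j}I(A_{v,j};R_{v,j})\le3\cdot2^{-\gamma t}\Big(kn\delta+\sum_{v,j}\E\|A_{v,j}\|^2\Big).
\]
\end{thm}

\begin{proof}
Let $p$ be the average power of all users, and let $K_v=\E_jK(A_{v,j})$. Then $\E_v\tau(K_v)\le p$. Define $J_v$ as in Theorem~\ref{thm:gap}, and take independent vectors $W_v$ from Lemma~\ref{lem:gauss}. Fix a user $(v,j)$. Write its output as $A+U+Z$, where $U$ is the interference, and let $W=\sum_{w\sim v}W_w$. Then
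\[
I(A;A+U+Z)\le I(A,W;A+U+Z+W)\le I(A;A+Z+W)+I(W;W+U+Z).
\]
Since $|V|\le L/2$, we can allot to each neighbor $w$ an independent part of $Z$ of variance $1/L$. Lemma~\ref{lem:gauss} then bounds the last term by $n|V|(1+p)/L$. It also gives $\Cov(Z+W)\succeq\frac12J_v^{-1}$. Let $O$ be $A/\sqrt L$ plus fresh standard Gaussian noise. Then
\begin{align*}
I(A;A+Z+W)&\le I(A;O)+h\big(A-\E[A|O]+Z+W\big)-h(Z+W)\\
&\stackrel{(a)}{\le}\frac{\E\|A\|^2}{2L}+\frac n2\Phi(K(A),2J_v)
\stackrel{(b)}{\le}\frac{\E\|A\|^2}{2L}+n\Phi(K(A),J_v),
\end{align*}
where (a) is the Gaussian entropy bound and (b) uses $1+2y\le(1+y)^2$. By concavity of $\Phi$, the information per user and per channel use is at most
\[
|V|(1+p)/L+p/(2L)+\E_v\Phi(K_v,J_v).
\]
Each of the three terms is at most $2^{-\gamma t}(\delta+p)$, by the choice of $L$ and Theorem~\ref{thm:gap}(b).
\end{proof}

\subsection{Gaussian relay network}
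Theorem~\ref{thm:ic} needs independent inputs and separate receivers. A common source could precode, and a common destination could decode jointly. The following network makes both kinds of cooperation ineffective.

Let $H=\lfloor2^{\gamma t/6}\rfloor\ge9$, $\alpha=1/H$ and $\beta=16/H^3$. Take a prime $Q\in[k,2k]$, and note that $H^4\le k$. Identify both the set of $k$ users and the set $[H^4]$ with subsets of $\F_Q$. A \emph{stream} is a pair $s=(y,z)$, where $y$ is a user and $z\in\F_Q$. There are $S=kQ$ streams. Take one copy of \eqref{eq:ic} for each $(i,e)\in[H^4]\times\F_Q$, and assign user $y$ of this copy to the stream $(y,e+iy)$. Each stream $s$ has exactly one user for each $i$, which we call $(s,i)$. Since two points determine a line,
\begin{equation}\label{eq:design}
\text{a copy has at most one user of each stream, and two streams share at most one copy.}
\end{equation}

The network has four layers of relays and no links other than the following.
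\begin{itemize}
\item \emph{Feeder} $s$ hears the source with gain $2^{S+3}$ and sends $X_s$.
\item \emph{Sampler} $(s,i)$ receives $\alpha X_s+\zeta_{s,i}$, where $\zeta_{s,i}$ is its noise. It sends the input $A_{s,i}$ of user $(s,i)$.
\item \emph{Forwarder} $(s,i)$ receives the output $R_{s,i}$ of that user and sends $T_{s,i}$.
\item \emph{Collector} $s$ receives $Y_s=\beta\sum_iT_{s,i}+Z_s$. The destination hears the $j$th collector with gain $2^{j+2}$, for $j\in[S]$.
\end{itemize}
It has $N=2+2S+2SH^4=2^{O(t)}$ nodes. Put $R_0=S\delta/2$.

\begin{lem}\label{lem:ach}
If the machine halts, then for some labeling the rate $R_0$ is achievable with power $\delta$ at every node.
\end{lem}

\begin{proof}
Let the projections of Theorem~\ref{thm:gap}(a) have size $n_0$ and rank $r=\delta n_0$. Use frames of $n_0$ slots, with a delay of one frame per layer. Each stream carries $r$ signs per frame.

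In each of $r$ slots the source encodes $S$ signs as one of $2^S$ equally spaced points spanning $[-1,1]$. Each feeder detects the point and sends its own sign $b$. A sampler of type $(v,j)$ sends its $r$ values $(\alpha b+\zeta)/2$ along an orthonormal basis of the range of $P_v$. The forwarder projects onto this basis, which removes all interference, and sends half of each coordinate. For each sign the collector then sees $4b$ plus Gaussian noise of variance $1+80/H^2\le2$. It sends the sign of this observation. The destination detects the $S$ collector signs from their weighted sum.

Every node has expected energy at most $r$ per frame, for every message. On the first and last hops the received points are at least $16$ apart. So each sign is wrong with probability below $0.01$. The frames form a discrete memoryless channel. By Fano's inequality, its mutual information for uniform inputs is at least $Sr/2$.
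\end{proof}

For the converse let $(\mathsf TF)(g)=\E F((g+Z)/\sqrt2)$, with $Z$ standard Gaussian. We use the following case of Borell's reverse hypercontractive inequality~\cite{Borell,MOS}. For integrable $F\ge0$ and standard Gaussian $G$ in any dimension,
\begin{equation}\label{eq:borell}
\E\log(\mathsf TF)(G)\ge2\log\E\sqrt{F(G)} .
\end{equation}

\begin{lem}\label{lem:conv}
Suppose that the machine does not halt, and let $\mu\ge1$. Suppose that the average power is at most $\mu\delta$ over the feeders, over the samplers, and over the forwarders. Then for every labeling, every achievable rate is at most $538\mu R_0/H^2$.
\end{lem}

\begin{proof}
Take a code of length $n$. We allow each relay to use its entire received word. Let $X=(X_s)$ and $Y=(Y_s)$. By Fano's inequality it suffices to bound $I(X;Y)/n$. Introduce side information $X'_s=\alpha X_s+G_s/\sqrt2$, with fresh standard Gaussian vectors $G_s$. Then
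\begin{equation}\label{eq:genie}
I(X;Y)\le I(X;X')+I(X;Y|X')\le\alpha^2\sum_s\E\|X_s\|^2+\sum_s\big[h(Y_s|X')-h(Z_s)\big].
\end{equation}
We show that for each stream $s$,
\begin{equation}\label{eq:key}
h(Y_s|X')-h(Z_s)\le\beta^2\sum_i\E\|T_{s,i}\|^2+2\sum_iI(A_{s,i};R_{s,i}|X).
\end{equation}

Consider the $H^4$ copies that contain a user of $s$. Call a sampler in these copies \emph{own} if it belongs to $s$, and \emph{foreign} otherwise. Write $T=(T_{s,i})_i$ and $\bar T=\beta\sum_iT_{s,i}$. Given $X'$, simulate these copies by giving each sampler of a stream $s'$ the observation $X'_{s'}$ plus fresh Gaussian noise of variance $\frac12$. Let $f(\cdot|X')$ be the density of the simulated observation at collector $s$. Then
\[
h(Y_s|X')\le-\E\log f(Y_s|X').
\]

Fix $X=x$. The true $Y_s$ is now independent of all the $G_{s'}$. Let $\nu$ be the true law of $T$. Let $\nu^g$ be its law when the foreign samplers have their true observations and the own samplers are simulated with $G_s=g$. Distinct copies use independent noises, so both laws are products over $i$.

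Fix also $G_s=g$ and a point $y\in\R^n$. Let $\varphi$ be the standard Gaussian density. By \eqref{eq:design}, the foreign samplers belong to distinct streams other than $s$. So their simulated noises have the form $(G_{s'}+Z)/\sqrt2$ with all summands independent. Let $F$ be the conditional mean of $\varphi(y-\bar T)$ in the simulation, as a function of these noises. Then $f(y|X')$ is $\mathsf TF$ evaluated at the foreign $G_{s'}$. Averaging over the latter,
\[
\E\log f(y|X')\stackrel{(a)}{\ge}2\log\E\sqrt F
\stackrel{(b)}{\ge}2\log\int\sqrt{\varphi(y-\bar T)}\,d\nu^g
\stackrel{(c)}{\ge}\int\log\varphi(y-\bar T)\,d\nu-2D(\nu\|\nu^g).
\]
Here (a) is \eqref{eq:borell}, (b) is Jensen's inequality, and (c) is the variational formula for the relative entropy $D(\cdot\|\cdot)$. Average $y$ over the true law of $Y_s$ given $x$. Since $\nu$ is a product,
\[
-\E\int\log\varphi(Y_s-\bar T)\,d\nu=h(Z_s)+\E_\nu\|\bar T-\E_\nu\bar T\|^2\le h(Z_s)+\beta^2\sum_i\E_\nu\|T_{s,i}\|^2 .
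\]

It remains to average $D(\nu\|\nu^g)=\sum_iD(\nu_i\|\nu_i^g)$ over $g$. Given $x$, the noise $\zeta=\zeta_{s,i}$ affects $T_{s,i}$ only through $A_{s,i}$ and then $R_{s,i}$. Hence $I(\zeta;T_{s,i}|X=x)\le I(A_{s,i};R_{s,i}|X=x)$, which is finite for almost every $x$. Let $w_z(\zeta)$ be the density at $z$, with respect to $\nu_i$, of the law of $T_{s,i}$ given $\zeta$. Then $\E w_z(\zeta)=1$, and $\nu_i^g$ has density $(\mathsf Tw_z)(g)$. Therefore
\begin{align*}
\E D(\nu_i\|\nu_i^{G_s})&=-\int\E\log(\mathsf Tw_z)(G_s)\,\nu_i(dz)\le-2\int\log\E\sqrt{w_z(\zeta)}\;\nu_i(dz)\\
&\le\int\E[w_z\log w_z]\,\nu_i(dz)=I(\zeta;T_{s,i}|X=x).
\end{align*}
The first inequality is \eqref{eq:borell}. The second is Jensen's inequality under the Gaussian measure weighted by $w_z$. Averaging over $x$ proves \eqref{eq:key}.

Given $X$, the inputs of each copy are independent, so Theorem~\ref{thm:ic} applies to each copy. Its bound is affine in the energies and can be averaged over $X$. With \eqref{eq:genie}, \eqref{eq:key} and $2^{-\gamma t}\le H^{-6}$ we obtain
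\[
\frac{I(X;Y)}{n}\le S\mu\delta\big(\alpha^2+\beta^2H^4+12H^42^{-\gamma t}\big)\le\frac{269\,S\mu\delta}{H^2}.\qedhere
\]
\end{proof}

We can now prove the main result. We have $N\le2^{c_1t}$ for an absolute integer $c_1$. Put $c=\gamma/(10c_1)$. For $t$ larger than an absolute constant,
\begin{equation}\label{eq:size}
H^2\ge10^5N^{3c}.
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that no algorithm estimates the capacity $C$ to within a factor $N^c$ on all Gaussian relay networks with a sufficiently large number $N$ of nodes. This holds even for layered networks with five hops and nonnegative rational gains.
\end{thm}

\begin{proof}
Given a machine, choose $t$ as above, and large enough that the algorithm's guarantee applies. Build the network for each of the finitely many labelings. All of them have the same $N$ and $R_0$. Multiply every gain by $\sqrt\delta$, which is rational because $t$ is even. Unit power now corresponds to power $\delta$ before the scaling.

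If the machine halts, one of the networks has $C\ge R_0$ by Lemma~\ref{lem:ach}, and its estimate is at least $R_0N^{-c}$. Otherwise every network has $C\le R_0N^{-3c}$ by Lemma~\ref{lem:conv} and \eqref{eq:size}, and every estimate is at most $R_0N^{-2c}$. So the algorithm would decide the halting problem.
\end{proof}

\begin{cor}
Let $\overline C\ge C$ and $\underline C\le C$ be bounds, valid for all networks, that can be computed from the gains to any requested precision. Then there are arbitrarily large networks with $\overline C>N^cC$, and arbitrarily large networks with $C>N^c\underline C$.
\end{cor}

\begin{proof}
Otherwise the bound would be within a factor $N^c$ of $C$ on all large networks. Computing it to sufficient precision would separate the two cases in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
The theorem also holds in the complex model of~\cite{PE}. With real gains, one complex channel use is equivalent to two real uses. Lemma~\ref{lem:conv} allows arbitrary processing of a block, so both of our bounds are simply doubled.
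\end{rmk}

\section{Power optimization}\label{sec:power}
Given a network and a rational rate $R>0$, let
\[
P^*(R)=\inf\Big\{\sum_ip_i:\ \bp\ge0,\ C(\bp)\ge R\Big\}.
\]
This is the power minimization problem of~\cite{PE}, without individual power limits and with the true capacity in place of the cut-set expression. Lemma~\ref{lem:conv} constrains only the average power in each layer, so it applies to arbitrary allocations.

\begin{thm}\label{thm:power}
No algorithm estimates $P^*(R)$ to within a factor $N^c$ for all rates and all sufficiently large five-hop layered networks.
\end{thm}

\begin{proof}
Start from the networks of Lemmas~\ref{lem:ach} and~\ref{lem:conv}. They have five transmitting layers, counting the source. For a layer with $m$ nodes, multiply its outgoing gains by $\lceil\sqrt m\rceil\sqrt\delta$.

If the machine halts, then for some labeling the rate $R_0$ is achievable with total power at most one per layer. So $P^*(R_0)\le5$. Suppose that it does not halt. An allocation of total power $P$ corresponds, before the scaling, to average power at most $4P\delta$ in each layer. By Lemma~\ref{lem:conv} it can support $R_0$ only if $538\max(1,4P)\ge H^2$. By \eqref{eq:size}, $P^*(R_0)\ge5N^{3c}$ for every labeling. Estimates within a factor $N^c$ would separate the two cases.
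\end{proof}

\section{Algorithms}\label{sec:alg}
We finish by checking that a polynomial factor is attainable for both problems. Let
\[
C_0(\bp)=\min_\Omega\tfrac12\log\det\big(I+H_\Omega P_\Omega H_\Omega^T\big).
\]
Here $\Omega$ runs over the source--destination cuts, $H_\Omega$ is the gain matrix across the cut, and $P_\Omega$ is the diagonal matrix of powers. Let $P_0(R)$ be defined like $P^*(R)$, with $C_0$ in place of $C$. These are the quantities computed in polynomial time in~\cite{PE}. The following comparison is a routine consequence of known bounds.

\begin{prop}
For every $\bp$ we have $C(\bp)\le C_0(N\bp)$ and $C_0(\bp)\le C(10(N+1)\bp)$. Hence $C_0(\bp)$ and $P_0(R)$ are within a factor $10(N+1)$ of $C(\bp)$ and $P^*(R)$, respectively.
\end{prop}

\begin{proof}
Every admissible input covariance is at most $N\,\mathrm{diag}(\bp)$, so the cut-set bound gives the first inequality. Noisy network coding~\cite{NNC} with Gaussian quantization noise of variance $N$ gives
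\[
C((N+1)\bp)\ge C_0(\bp)-\tfrac N2\log(1+1/N)\ge C_0(\bp)-\tfrac12 .
\]
Let $r=C_0(\bp)>0$, and transmit during a fraction $\omega=\min(1,r)$ of the time. Then
\[
C(10(N+1)\bp)\ge\omega\big[C_0(10\bp/\omega)-\tfrac12\big].
\]
Expanding the determinants shows that $e^{2C_0(y\bp)}\ge1+y(e^{2r}-1)$ for $y\ge1$. So $C_0(10\bp/\omega)$ is at least $\frac32$ if $r\le1$, and at least $r+\frac12$ if $r>1$. This proves the second inequality.

The claim about $P^*$ follows directly. The claim about $C$ follows because multiplying all powers by $y\ge1$ multiplies $C$ and $C_0$ by at most $y$.
\end{proof}

Thus the convex program of~\cite{PE} finds the minimum power to within $O(\log N)$ decibels. By Theorem~\ref{thm:power}, no algorithm can guarantee $o(\log N)$ decibels.

\end{document}
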